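\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\G}{\Gamma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The order of negative curvature on manifolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guenancia proved that a projective manifold is of general type if a Zariski open subset carries a bounded K\"ahler metric with uniformly negative holomorphic sectional curvature. We show that the converse fails, even for hyperbolic manifolds, and even if one allows degenerate Finsler metrics involving any prescribed number $k$ of derivatives. More precisely, we find the threshold for negative $k$-jet curvature on a random hypersurface of degree $d$ and large dimension $n$: it is $d=n^{1+1/k+o(1)}$. Above it there is a nondegenerate negatively curved $k$-jet metric, and below it every seminegatively curved $k$-jet pseudometric is zero. Finally, we show that for pairs of log general type the same vanishing already occurs in dimension two.
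\end{abstract}

\maketitle

\section{Introduction}

\subsection{The compact case}
A compact K\"ahler manifold with negative holomorphic sectional curvature has ample canonical bundle \cite{WY,TY}. Guenancia \cite{Gue} gave a birational form of this theorem. Let $(X,D)$ be a projective log smooth pair, and suppose that $X\setminus D$ has a K\"ahler metric whose holomorphic sectional curvature is at most a negative constant. Then $K_X+D$ is big, and so is $K_X$ if the metric is bounded near $D$. More recently, hyperbolicity has replaced curvature in the compact statements \cite{OAI,QT,Zha}. This paper is about the opposite direction: how much negative curvature does a manifold of general type, or a hyperbolic manifold, have to carry?

Since Green--Griffiths \cite{GG} and Demailly \cite{Dem97}, the question is posed in terms of jets. Let $X$ be a connected complex manifold of dimension $n\ge2$. A $k$-jet of a germ $f:(\C,0)\to X$ is \emph{regular} if $f'(0)\ne0$. A \emph{$k$-jet pseudometric} is an upper semicontinuous function $F$ from the regular $k$-jets to $[0,\infty)$ such that
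$$F(j^k_0(f\circ\varphi))=|\varphi'(0)|\,F(j^k_0f)$$
for every change of parameter $\varphi$. Put $F_f(t)=F(j^k_tf)$ and $\ddb=\partial^2/\partial t\partial\bar t$. We call $F$ \emph{seminegative} if $\log F_f$ is subharmonic or identically $-\infty$ for every immersed holomorphic disc $f$. We call it a \emph{negative $k$-jet metric} if it is smooth, positive, and satisfies $\ddb\log F_f\ge cF_f^2$ for some $c>0$ independent of $f$. Hermitian and Finsler metrics with nonpositive holomorphic sectional curvature are seminegative of order $k=1$. By the Ahlfors--Schwarz lemma, a compact manifold with a negative $k$-jet metric is hyperbolic.

If $k$ may depend on $X$, the converse holds. A manifold of general type has jet differentials of large order \cite{Dem11}, hence a nonzero seminegative pseudometric, and a compact hyperbolic manifold has nondegenerate negative $k$-jet curvature for large $k$ \cite[Cor.~26]{MU}. For fixed $k$, Demailly \cite[Thm.~8.2]{Dem97} found hyperbolic surfaces with no \emph{nondegenerate} metric of this kind; see \cite{BG} for further examples in the Hermitian case. His obstruction is one very singular curve. It disappears when that curve is removed: the surfaces fibre over hyperbolic curves, so they carry nonzero seminegative pseudometrics of order one. It therefore says nothing about the converse of Guenancia's theorem.

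Our first result gives an obstruction that no degeneracy of the metric can avoid, and locates it sharply in every order. Let $X=\{P=0\}\subset\PP^{n+1}$ be a Kostlan random hypersurface, that is,
$$P(z)=\sum_{|\alpha|=d}\sqrt{d!/\alpha!}\;\xi_\alpha z^\alpha$$
with independent standard complex Gaussians $\xi_\alpha$. The law of $X$ is the Fubini--Study measure on $|\OO(d)|$.

\begin{thma}
Fix an integer $k\ge1$ and $\ep>0$. Each of the following holds with probability tending to one as $n\to\infty$, uniformly in $d$.
\begin{enumerate}[(i)]
\item If $n\le d\le n^{1+1/k-\ep}$, every seminegative $k$-jet pseudometric on $X$ is identically zero.
\item If $d\ge n^{1+1/k+\ep}$, then $X$ carries a negative $k$-jet metric.
\end{enumerate}
\end{thma}

Taking $d=\lfloor n^{1+\gamma}\rfloor$ with $\frac1{k+1}<\gamma<\frac1k$, one sees that every order is needed.

\begin{coro}
For every $k\ge1$ there is a hyperbolic projective manifold with ample canonical bundle which has a negative $(k+1)$-jet metric but no nonzero seminegative pseudometric of order at most $k$. In particular, no dense Zariski open subset carries a Hermitian metric that has nonpositive holomorphic sectional curvature and is bounded near the boundary.
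\end{coro}

\noindent\textit{Where the exponent comes from.} With $n$ free parameters one can keep a curve inside $X$ over a disc of radius $r$ with $dr^2\approx n$. To reach the next disc, one has to change its $k$-th derivative by about $d^{-1/2}r^{-k}$. The square of this change is a cost, and it competes with a gain $r^2$ coming from the positive curvature of $\PP^{n+1}$. The two balance when $d^k=n^{k+1}$.

\medskip
\noindent\textit{Related work and scope.} Hyperbolicity of random hypersurfaces in these degrees is already known \cite{KHC}, where sampling a random polynomial along discs is also used. The curvature of the \emph{induced} metric on submanifolds of large degree is studied in \cite{Moh,AG}. Note that $X$ has no jet differentials of order less than $n$ \cite{Div}, so the metrics in (ii) do not come from sections on $X$. Our use of the maximum principle along successive discs is in the spirit of Poletsky \cite{Pol}. Theorem~A concerns most hypersurfaces of large dimension. We do not prove it for all smooth hypersurfaces, and we do not obtain compact examples of small dimension.

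\subsection{The quasi-projective case}
With a boundary, the converse fails in every order for a much simpler reason, and large dimension is not needed.

\begin{thmb}
For every $k\ge1$ there are a smooth projective surface $S$ and a smooth connected curve $D\subset S$ such that $K_S+D$ is nef and big, $(K_S+D)^2=1$, and every seminegative $k$-jet pseudometric on $S\setminus D$ is identically zero.
\end{thmb}

No growth condition is imposed along $D$. In particular, the least order of a nonzero invariant logarithmic jet differential of positive weight is not bounded in terms of the dimension and the volume. These surfaces contain affine lines, although all their entire curves lie in finitely many algebraic curves by \cite{GHX}.

\section{Proof of Theorem A: the vanishing}

We begin with three general properties.

\begin{lemm}\label{basic}
Let $F$ be a seminegative $k$-jet pseudometric on $X$.
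\begin{enumerate}[(1)]
\item $F$ is bounded near every jet, regular or not. Hence $\log F_f$ extends subharmonically across the zeros of $f'$, for every nonconstant disc $f$.
\item In local coordinates, $F(j)\le\max_{|\zeta|=1}F(j+\zeta t^kw)$, provided these jets are regular.
\item If $F$ vanishes on a nonempty open set, then $F\equiv0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By homogeneity, it suffices to treat jets $\sum_{i\le k}t^ia_i$ in a chart, with all $a_i$ very small. Add $t^{k+1}b$, where $b$ has fixed small length and is general, so that the disc is immersed. Its jets on $|t|=1$ stay in a compact set of regular jets, and the maximum principle applies.

(2) Add $t^{k+1}w/((k+1)\delta)$, apply the maximum principle on $|t|\le\delta$, and let $\delta\to0$.

(3) Let $j,j'$ be regular jets over a coordinate ball, with $F=0$ near $j'$. After rescaling both by a small factor, Hermite interpolation gives a map from a neighbourhood of $[0,1]$ to the ball with these jets at $0$ and $1$. Then $\log F_f=-\infty$ on an open set, so $F(j)=0$. One concludes by connectedness.
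\end{proof}

\subsection{Setting}\label{setting}
Put $V=\C^{n+2}$ and $L=\log d$. The constants $c,C>0$ depend only on $k$ and $\ep$, and $n$ is large. A quantity is \emph{negligible} if it is $O(d^{-a})$ for every $a$. We write $P(z)=P[z^{\otimes d}]$, where $P[\,\cdot\,]$ is a standard Gaussian linear form on $S^dV$. For a subspace $W\subset V$, the symbol $\boxtimes$ denotes the natural isometric embedding $S^iW\otimes S^jW^\perp\to S^{i+j}V$. The normalized gradient is
$$g(z)=\frac{|\partial P(z)|}{\sqrt{nd}\,|z|^{d-1}}.$$

An \emph{arc} is a polynomial map $\G:\C\to V$ of degree at most $k+1$, with coefficients of norm at most $\Lambda$ and $|\G(0)\wedge\G'(0)|\ge1/\Lambda$. Here $\Lambda=\Lambda(k)$ is large enough for all the uses below. On a fixed small disc about $0$ one has $|\G|\asymp1$, and the angle $\alpha(t,t')$ between the lines $\C\G(t)$ and $\C\G(t')$ is comparable to $|t-t'|$. All domains $\Delta$ below lie in that disc. Let $\mu$ be $d/\pi$ times Lebesgue measure, and let $\|\cdot\|_2$ be the norm of $L^2(\mu)$. Set
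$$\|q\|_\Delta^2=\int_\Delta|q|^2|\G|^{-2d}\,d\mu,\qquad E_\G\beta=\int\beta\,(\G/|\G|)^{\otimes(d-1)}\,d\mu .$$
Since $\cos^d\alpha\le e^{-cd|t-t'|^2}$, the Schur test gives $|E_\G\beta|\le C\|\beta\|_2$.

\begin{lemm}\label{gauss}
With probability tending to one, $X$ is smooth and the following hold.
\begin{enumerate}
\item[(P0)] $|P(z)|\le C\sqrt{nL}\,|z|^d$ for all $z$.
\item[(P1)] $\big|\,\|P\circ\G\|_\Delta-\sqrt{\mu(\Delta)}\,\big|\le C\sqrt{nL}$ for every arc $\G$ and every disc or annulus $\Delta$.
\item[(P2)] Suppose $d\le n^{2-\ep}$. Let $\G$ be a polynomial map of degree at most $k$, with coefficients of norm at most $\Lambda$ and $|\G(0)|\ge\frac12$, and let $W$ be its span. For $2\le m\le d$ and $u=\int\beta\,(\G/|\G|)^{\otimes(d-m)}d\mu$, the mean of $|P[u\boxtimes w^{\otimes m}]|^2$ over unit vectors $w\in W^\perp$ is at least $\frac34|u|^2-d^{-9}\|\beta\|_2^2$.
\end{enumerate}
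\end{lemm}

\begin{proof}
We use the standard concentration inequalities of \cite[Ch.~4--5]{Ver}. The unit sphere has a net of mesh $1/2d$ with $d^{Cn}$ points. On it (P0) holds by a union bound. It extends to the sphere because $P$ is Lipschitz on the unit ball with constant $d\sup|P|$.

For fixed $(\G,\Delta)$, the function $P\mapsto\|P\circ\G\|_\Delta$ has mean square $\mu(\Delta)$ and is $C$-Lipschitz by the Schur test. So (P1) fails with probability at most $d^{-C'n}$, where $C'$ is as large as we wish. By (P0), $\|P\circ\G\|^2_\Delta$ is $d^C$-Lipschitz in $(\G,\Delta)$, and a net of size $d^{Cn}$ suffices.

By Schur's lemma, the mean in (P2) is the squared norm of the form $P[u\boxtimes\cdot\,]$ divided by $\dim S^mW^\perp\ge n^2/3$. For fixed $(W,\G,m)$, the tensors $u$ span a space of dimension at most $kd+1=o(n^2)$. The bound for the smallest singular value of a tall Gaussian matrix shows that the mean is at least $\frac34|u|^2$ for all these $u$, outside an event of probability $e^{-cn^2}$. By (P0), the form $P$ has norm at most $d^C$ on $S^dW'$ whenever $\dim W'\le2k+4$. Hence, for $\|\beta\|_2=1$, both sides are $d^C$-Lipschitz in the pair consisting of $W$ and a map $\G$ with values in $W$. We conclude again with a net of size $d^{Cn}$.
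\end{proof}

For the rest of this section, fix such a $P$, a degree $d$ as in (i), and a seminegative $F$. Put
$$A=6k+14,\quad T=n^{\ep/(2A+5)},\quad R^2=\frac n{dT^A},\quad s=\frac R{200},\quad B=T^{2k+4}\sqrt d\,R^{-k}.$$
We may assume $\ep\le1$, so $T^{2A+5}\le n$. The exponent $1+1/k$ enters through the inequality
\begin{equation}\label{key}
\frac{T^{2k+2}}{dR^{2k+2}}=T^{(k+1)(A+2)}\frac{d^k}{n^{k+1}}\le\frac1T .
\end{equation}

For a polynomial map $y$ of degree at most $k+1$, let $[y]$ be the largest norm of its coefficients plus $\sup_\Delta(\sqrt d\,|y|+d\,|\la y,\G\ra|)$. If $[y]$ is small, then $|\G+y|^d=(1+O([y]))|\G|^d$ on $\Delta$. Cauchy's formula, (P0) and (P1) therefore give, for $j\le2$, $|z|\asymp1$ and $\mu(\Delta)\le n$,
\begin{align}
|\partial_{y_1}\cdots\partial_{y_j}P(z)|&\le C\sqrt{nL}\,|z|^d\,\textstyle\prod_i(\sqrt d\,|y_i|+d\,|\la y_i,z\ra|),\label{c0}\\
\|\partial_{y_1}\cdots\partial_{y_j}P\circ\G\|_\Delta&\le C\sqrt{nL}\,\textstyle\prod_i[y_i].\label{c1}
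\end{align}

A \emph{Veronese curve} is a map $\G(t)=\iota((1,t)^{\otimes k})$, where $\iota:S^k\C^2\to V$ is linear and its \emph{defect} $\|\iota^*\iota-1\|$ is at most $\frac1{10}$. Write $W_\G$ for the span of a polynomial map $\G$. Adding coefficients of norm at most $\sigma$ in $W_\G^\perp$ increases the defect by only $O(\sigma^2)$. Put
$$N_\G(\beta)=\sup_{a\in W_\G^\perp,\ |a|=1}\ \frac1{\sqrt{nd}}\Big|\int\beta\;\partial_aP(\G)\,|\G|^{1-d}\,d\mu\Big| .$$
We say that $\G$ is \emph{$\delta$-free on $\Delta$} if
$$N_\G(\beta)^2\ge\kappa\,|E_\G\beta|^2-\delta\|\beta\|_2^2\qquad\text{for all }\beta\in L^2(\Delta).$$
The constant $\kappa=\kappa(k)\in(0,\frac12]$ is fixed in Step 2 of \S\ref{end}, independently of the intervening arguments. Finally, a Veronese curve is \emph{good} if it is $T^{-1/2}$-free on $\DD(R/T)$ and
$$P\circ\G=t^{k+1}h\quad\text{with $h$ holomorphic and }\|h\|_{\DD(R/T)}\le B .$$
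Its $k$-jet at $0$ is then a regular jet of $X$, and we denote the value of $F$ there by $F(\G)$.

The vanishing will follow from the next statement.

\begin{prop}\label{main}
\begin{enumerate}[(a)]
\item If $\G$ is good, then $g(\G(0))\ge c$.
\item If $\G$ is good with defect at most $\frac1{20}$, there is a good curve $\G^+$, whose defect exceeds that of $\G$ by at most $Cs^2/T$, such that $F(\G^+)\ge(1+s^2)F(\G)$.
\item Let $|x|=1$, $P(x)=0$ and $g(x)^2\ge\kappa$. There is a good curve $\G_0$ with values in $x+x^\perp$ and $\G_0(0)=x$, with the following property. Every polynomial map $\G$ of degree at most $k$, with coefficients within $d^{-C}$ of those of $\G_0$ and $P\circ\G=O(t^{k+1})$, is good with defect $o(1)$.
\end{enumerate}
\end{prop}

\subsection{Free curves}
We show that freeness is stable, that it allows one to push a curve into $X$, and that a random perturbation produces it.

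\begin{lemm}\label{stab}
Let $\G$ and $\G+y$ be Veronese curves, with $\mu(\Delta)\le n$ and $[y]\le\vartheta\le1/L$. If $\G$ is $\delta$-free on $\Delta$, then $\G+y$ is $(\delta+C\vartheta\sqrt L)$-free on $\Delta$.
\end{lemm}

\begin{proof}
Let $a\in W_\G^\perp$ be a unit vector and $b$ its projection on $W_{\G+y}$. Then $\la b,\G+y\ra=\la a,y\ra$, so $[b]\le C\vartheta\sqrt d$. By \eqref{c1},
$$\|\partial_{a-b}P\circ(\G+y)-\partial_aP\circ\G\|_\Delta\le C\vartheta\sqrt{ndL}.$$
Hence $N_{\G+y}(\beta)\ge N_\G(\beta)-C\vartheta\sqrt L\,\|\beta\|_2$. Cauchy's formula also gives $\|E_{\G+y}-E_\G\|\le C\vartheta$. As $E_\G$ is bounded, the lemma follows.
\end{proof}

\begin{lemm}\label{newton}
Let $r\le R$ with $dr^2\ge T$, and let $\G$ be a Veronese curve which is $2T^{-1/2}$-free on $\DD(4r)$. Then $g(\G(0))\ge c$.

Suppose moreover that $P\circ\G=t^ph$ with $h$ holomorphic, $1\le p\le k+1$, $\sqrt d\,r^p\ge1$, and
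$$\vartheta:=r^p\|h\|_{\DD(4r)}/\sqrt n\le1/T.$$
Then there are $v\in W_\G^\perp$ with $\sqrt d\,r^p|v|\le C\vartheta$ and a holomorphic map $f:\DD(r/100)\to V$ with $P\circ f=0$, such that
$$t^{-k-2}(f-\G-t^pv)\quad\text{and}\quad t^{-k-2}P(\G+t^pv)\,|\G|^{-d}$$
are negligible on $\DD(r/100)$.
\end{lemm}

\begin{proof}
Let $\lambda$ be the value of $|\G\wedge\G'|^2/|\G|^4$ at $0$, and put $\nu=\lfloor\lambda dr^2/2\rfloor$. Give $J=\C[t]/(t^\nu)$ the quotient norm from the holomorphic functions on $\DD(4r)$. We first prove that
\begin{equation}\label{onto}
W_\G^\perp\to J,\quad a\mapsto\partial_aP\circ\G,\quad\text{has a right inverse of norm at most }C/\sqrt{nd}.
\end{equation}
Let $q$ be holomorphic with $\|q\|_{\DD(4r)}=1$, and set
$$Q(z)=\lambda\int_{\DD(4r)}q(t')\,\la z,\G(t')\ra^{d-1}|\G(t')|^{2-2d}\,d\mu(t').$$
This is a linear form of norm at most $C$ on $S^{d-1}V$. For $t\in\DD(3r)$, the function $\tilde q(t')=q(t')\big(|\G(t)|^2/\la\G(t'),\G(t)\ra\big)^{d-1}$ is holomorphic, and
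$$Q(\G(t))=\lambda\int\tilde q\,\cos^{2d-2}\!\alpha\,d\mu,\qquad(1-e^{-\lambda dr^2})\,q(t)=\lambda\int_{|t'-t|<r}\tilde q\,e^{-\lambda d|t-t'|^2}d\mu .$$
As $r=o(1)$, we have $\cos^{2d-2}\alpha=e^{-(1+o(1))\lambda d|t-t'|^2}$. After weighting by $|\G|^{1-d}$, the difference of the two integrals is thus given by a kernel bounded by $o(1)e^{-\lambda d|t-t'|^2/4}$. The Schur test yields $\|Q\circ\G-q\|_{\DD(3r)}=o(1)$.

By freeness,
$$\Big|\int\beta\,Q(\G)|\G|^{1-d}d\mu\Big|\le C|E_\G\beta|\le CN_\G(\beta)+o(1)\|\beta\|_2 .$$
The Hahn--Banach theorem gives $a\in W_\G^\perp$ with $|a|\le C/\sqrt{nd}$ and $\|\partial_aP\circ\G-Q\circ\G\|_{\DD(4r)}=o(1)$. So $q_1=q-\partial_aP\circ\G$ has norm $o(1)$ on $\DD(3r)$. Cut $q_1$ off between the radii $2r$ and $3r$, and correct it by H\"ormander's estimate with the weight
$$d\log|\G|^2+\nu\,\big(\log|t/r|^2+1-|t/r|^2\big)\mathbf 1_{|t|<r}.$$
This weight is at most $d\log|\G|^2$, its $\ddb$ is at least $\lambda d/3$, and it forces the correction to vanish to order $\nu$. Hence the class of $q_1$ in $J$ has norm $o(1)$. Iterating proves \eqref{onto}.

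The function $\gamma=\la\G,\G(0)\ra/|\G(0)|$ satisfies $\|\gamma^{d-1}\|_{\DD(4r)}\le C$. Applying \eqref{onto} to $\gamma^{d-1}$ and evaluating at $0$ gives $g(\G(0))\ge c$.

Now consider $H(v)=t^{-p}P(\G+t^pv)\in J$ on the ball $|v|\le C\|h\|/\sqrt{nd}$, where $[t^pv]\le C\vartheta$. By \eqref{c1}, the derivative of $H$ differs from the map \eqref{onto} by at most $C\vartheta\sqrt{ndL}=o(\sqrt{nd})$. The contraction principle gives $v$ with $H(v)=0$. It also gives $b$ with $|b|\le C/\sqrt{nd}$ and $\partial_bP(\G+t^pv)\equiv\gamma^{d-1}$ modulo $t^\nu$.

Put $z=(\G+t^pv)/\gamma$, so that $|z|^d\le Ce^{\lambda d|t|^2}$. The functions $P(z)$ and $\partial_bP(z)-1$ vanish to order $\nu$ and are at most $d^Ce^{2\nu}$ on $\DD(r)$. By the Schwarz lemma they are at most $e^{-2\nu}|t|^{k+2}$ on $\DD(r/100)$. On that disc, $|\partial_b^2P(z+yb)|\le e^{\nu}$ for $|y|\le d^{-2}$. So the equation $P(z+yb)=0$ has a unique solution with $|y|<e^{-3\nu/2}$. It is holomorphic in $t$ and satisfies $|y|\le2|P(z)|$. Take $f=\gamma\,(z+yb)$.
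\end{proof}

\begin{lemm}\label{renew}
Let $q\in\{1,k\}$, let $r\le R$ with $dr^2\ge T$, and put $\sigma=T^{q+1}/(\sqrt d\,r^q)$. Let $\G$ be a polynomial map of degree at most $k$ which is $\delta$-free on $\DD(r/T)$. Assume that $\G_w=\G+t^qw$ is a Veronese curve for $w$ in the sphere of radius $\sigma$ of $W_\G^\perp$. Then, for $w$ outside a subset of negligible relative measure and for all $|\zeta|=1$:
\begin{enumerate}[(1)]
\item $\G_{\zeta w}$ is $(\delta+1/T)$-free on $\DD(4r)$, and $(1/T)$-free on $\DD(4r)\setminus\DD(r/T)$;
\item $|P\circ\G_{\zeta w}-P\circ\G|\le T^{2k+3}|t/r|^q\,|\G_w|^d$ on $\DD(4r)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $W=W_\G$ and $\Theta=T^{k+1}$. The function $|\G_w|^2=|\G|^2+\sigma^2|t|^{2q}$ does not depend on $w$, and
\begin{equation}\label{damp}
(|\G|/|\G_w|)^{d-1}\le e^{-cT^2}\qquad\text{for }r/T\le|t|\le4r .
\end{equation}
For a unit vector $y\in W^\perp$ we have $[y]\le C\Theta\sqrt d$ and $[\sigma t^qy]\le C\Theta^2$ with respect to $\G_w$.

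For fixed $t$, the function $P(\G_w(t))|\G_w(t)|^{-d}$ has mean $P(\G(t))|\G_w(t)|^{-d}$. By \eqref{c0}, it is Lipschitz in $w/\sigma$ with constant $C\sqrt{nL}\,\Theta^2|t/r|^q$. By L\'evy's inequality, (2) holds at $t$ with half the constant outside a set of measure $e^{-cT^2/L}$. The function $t^{-q}(P\circ\G_w-P\circ\G)|\G_w|^{-d}$ is $d^C$-Lipschitz in $(t,w)$. So a net of $d^C$ pairs $(t,\zeta)$ gives (2).

For (1), fix $\beta$ with $\|\beta\|_2\le1$. Let $N(w)\le N_{\G_w}(\beta)$ be the supremum defining $N_{\G_w}(\beta)$, restricted to $a\perp W+\C w$. These vectors form a space of dimension $n'=n-O(1)$. Expanding in powers of $w$,
$$E_{\G_w}\beta=\sum_{m=0}^{d-1}u_m\boxtimes(w/\sigma)^{\otimes m},\qquad u_m=\int\omega_m\beta\,(\G/|\G|)^{\otimes(d-1-m)}d\mu,$$
where the functions $\omega_m$ satisfy $\sum|\omega_m|^2=1$ and $\omega_0=(|\G|/|\G_w|)^{d-1}$. For a unit vector $a\perp W+\C w$, let $y_m\in S^{m+1}W^\perp$ be the normalized symmetric product $a\cdot w^m$. Then
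$$\frac1{\sqrt{nd}}\int\beta\;\partial_aP(\G_w)|\G_w|^{1-d}d\mu=\frac1{\sqrt n}\sum_mP[u_m\boxtimes y_m],$$
and $N(w)^2$ is $n'$ times the mean square of this expression over $a$.

We now average over $w$. Its phase removes the cross terms. The law of $y_m$ is invariant under the unitary group of $W^\perp$. So Schur's lemma and (P2) show that each term with $m\ge1$ contributes at least $\frac12|u_m|^2-d^{-9}$. The term $m=0$ contributes $\frac{n'}{n'+1}N_\G(\omega_0\beta)^2$. By \eqref{damp} and the hypothesis, this is at least $\kappa|u_0|^2-\delta-O(1/n)$. Therefore
$$\operatorname{mean}N(w)^2\ge\kappa\,|E_{\G_w}\beta|^2-\delta-O(1/n).$$
If $\beta$ vanishes on $\DD(r/T)$, then $u_0$ is negligible and $\delta$ can be omitted.

By \eqref{c1}, $N$ is Lipschitz in $w/\sigma$ with constant $C\sqrt L\,\Theta^3$. It is thus within $T^{-2}$ of its quadratic mean outside a set of measure $\exp(-n/T^{6k+11})$.

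It remains to treat all $\beta$ at once. With $\gamma$ as in the previous proof, the maps $\partial P(\G_w/\gamma)$ and $(\G_w/\gamma)^{\otimes(d-1)}$ are bounded by $e^{Cdr^2}$ on $\DD(8r)$. On $\DD(4r)$ they agree with their Taylor polynomials of degree $Cdr^2$ up to negligible errors. Our integrands are these maps multiplied by $(\gamma/|\G_w|)^{d-1}$, which is bounded by one and independent of $w$. So, up to negligible errors, only the projection of $\beta$ on a fixed space of dimension $Cdr^2$ matters. A net for this projection and for $\zeta$ has at most $\exp(CnL/T^A)$ points. Since $A=6k+14$, the union bound applies.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Part (a) is Lemma~\ref{newton} with $r=R/4T$. Steps 1--3 prove (b), and Step 4 proves (c).

\medskip
\noindent\textbf{Step 1. Moving the $k$-th derivative.}

\noindent Apply Lemma~\ref{renew} to the good curve $\G$, with $q=k$ and $r=R$. By \eqref{key}, $\sigma^2\le R^2/T$. The $d^{-C}$-neighbourhood of the hyperplane $\{\partial_wP(\G(0))=0\}$ has non-negligible measure in the sphere. So we can choose $w$ on this hyperplane such that the conclusions of the lemma hold with $2/T$ and $2T^{2k+3}$ in place of $1/T$ and $T^{2k+3}$.

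Then $P\circ\G_{\zeta w}=O(t^{k+1})$ for every $\zeta$. By Lemma~\ref{basic}(2), there is $\zeta$ of modulus one such that $\G_1=\G_{\zeta w}$ satisfies $F(\G_1)\ge F(\G)$. The defect has grown by $O(\sigma^2)$.

Write $P\circ\G_1=t^{k+1}h_1$, and use the weight of $\G_1$ in all norms. We have $|h_1-h|\le2T^{2k+3}R^{-k}|t|^{-1}|\G_1|^d$. Use this for $|t|\ge1/d$, and the maximum principle for $|t|\le1/d$. It gives $\|h_1-h\|_{\DD(4R)}\le C\sqrt L\,B/T$. In view of \eqref{damp} and (P0),
\begin{equation}\label{h1}
\|h_1\|_{\DD(4R)}\le2B,\qquad\|h_1\|_{\DD(4R)\setminus\DD(R/T)}=o(B).
\end{equation}

\medskip
\noindent\textbf{Step 2. Moving the base point.}

\noindent By \eqref{key} and \eqref{h1}, Lemma~\ref{newton} applies to $\G_1$ with $p=k+1$, $r=R$ and $\vartheta\le2T^{-k-3}$. It gives $v$ with $|v|\le CB/\sqrt{nd}$, and an immersed disc $[f]:\DD(2s)\to X$ with the same $k$-jet as $\G_1$. By the maximum principle, there is $t_0$ with $|t_0|=s$ and $F_f(t_0)\ge F(\G_1)$.

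Let $\G_2$ be the Taylor polynomial of degree $k$ of $f$ at $t_0$, and let $\Delta$ be the disc of radius $2R/T$ about $t_0$. Up to negligible coefficients,
$$\G_2=\G_1+\big(t^{k+1}-(t-t_0)^{k+1}\big)v .$$
The added coefficients are orthogonal to $W_{\G_1}$ and have norm at most $CR|v|\le\sigma$. So the defect again grows by $O(\sigma^2)$. Moreover $[\G_2-\G_1]\le CT^{-k-3}$, and $\Delta$ is disjoint from $\DD(R/T)$. By Lemma~\ref{stab}, $\G_2$ is $O(1/T)$-free on $\Delta$.

On $\Delta$ we have $f-\G_2=(t-t_0)^{k+1}(v+e)$ with $e$ negligible. Since $P\circ f=0$,
$$h_2:=\frac{P\circ\G_2}{(t-t_0)^{k+1}}=-\int_0^1\partial_{v+e}P\big(\G_2+\theta(f-\G_2)\big)\,d\theta .$$
Similarly, $h_1$ equals $-\int_0^1\partial_vP(\G_1+\theta t^{k+1}v)\,d\theta$ up to a term of negligible norm on $\Delta$. By \eqref{c0} and \eqref{c1}, both integrals differ from $\partial_vP\circ\G_1$ by a term of norm at most $C\sqrt{nL}\,\sqrt d\,|v|\,T^{-k-3}=o(B)$, plus a negligible one. Together with \eqref{h1}, this gives $\|h_2\|_\Delta=o(B)$.

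\medskip
\noindent\textbf{Step 3. Recentering.}

\noindent Put
$$\G^+(\tau)=(1+s^2)^{-k/2}(1-\bar t_0\tau)^k\;\G_2\Big(\frac{t_0+\tau}{1-\bar t_0\tau}\Big).$$
This is the action of an element of $SU(2)$, so it preserves the span and the defect. The change of parameter maps $\DD(R/T)$ into $\Delta$ with derivative $1+o(1)$. Hence $\G^+$ is good. The derivative at $0$ is exactly $1+s^2$, so
$$F(\G^+)=(1+s^2)F_f(t_0)\ge(1+s^2)F(\G).$$
Since $\sigma^2\le Cs^2/T$, this proves (b).

\medskip
\noindent\textbf{Step 4. The first good curve.}

\noindent Say that a polynomial map $\G$ of degree at most $k$, with values in $x+x^\perp$ and $\G(0)=x$, satisfies $(*_r)$ if on $\DD(r/T)$ it is $O(1/T)$-free and $|P\circ\G|\le|t/r|\,|\G|^d$.

Choose orthonormal vectors $e_2,\dots,e_k\perp x$ with $\partial_{e_i}P(x)=0$. Put
$$\G=x+\sum_{i\ge2}\tbinom ki^{1/2}t^ie_i,\qquad r=T^2/\sqrt{kd}.$$
The unit vector $a$ with $\partial_aP(x)=|\partial P(x)|$ is orthogonal to $W_\G$. On $\DD(r/T)$, \eqref{c0} gives
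$$\frac{\partial_aP(\G)}{\sqrt{nd}\,|\G|^{d-1}}=g(x)+O\Big(\frac{T^3}{\sqrt d}\Big),\qquad P\circ\G=O(\sqrt{nL}\,d\,|t|^4),$$
and $(\G/|\G|)^{\otimes(d-1)}$ is within $O(T^3/\sqrt d)$ of $x^{\otimes(d-1)}$. This disc has $\mu$-measure at most $T^2$, and $g(x)^2\ge\kappa$. So $\G$ satisfies $(*_r)$. For this $r$ and $q=1$ we have $\sigma=\sqrt k$, so the curves $\G_w$ have defect zero.

Given $(*_r)$ with $r\le R$, apply Lemma~\ref{renew} with $q=1$. By \eqref{damp}, $|P\circ\G_w|\le2T^{2k+3}|t/r|\,|\G_w|^d$ on $\DD(4r)$. Lemma~\ref{newton} then applies to $\G_w$ with $p=1$ and $\vartheta\le8T^{-k-4}$. By Lemma~\ref{stab}, the curve $\G_w+tv$ is $O(1/T)$-free on $\DD(r/100)$. So it satisfies $(*_{r'})$ with $r'=Tr/100$.

Repeat this until $r'\ge R$. The number of rounds is bounded in terms of $k$ and $\ep$. We always have $|v|=o(1)$, and $\sigma=O(1/T)$ after the first round, so the defect remains $o(1)$. The last curve $\G_0$ is $O(1/T)$-free on $\DD(R/T)$, and $t^{-k-1}P(\G_0)|\G_0|^{-d}$ is negligible there.

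Finally, let $\G$ be as in (c), with $C$ large. Its freeness follows from Lemma~\ref{stab}. The bound on $h$ follows from \eqref{c0} for $|t|\ge1/d$, and from the maximum principle for $|t|\le1/d$. \qed

\subsection{End of the proof}\label{end}
Assume that $F\not\equiv0$. Proposition~\ref{main} forces $F$ to be very small on the curves given by (c). We will place one of them where $F$ is largest.

\medskip
\noindent\textbf{Step 1. Charts.}

\noindent Represent points of $X$ by unit vectors $x$. Put $\rho(x)=g(x)/(L^2\sqrt d)$ and $T_xX=\{y\perp x:\partial_yP(x)=0\}$. By \eqref{c0}, $g\le C\sqrt L$ on $X$, and the Hessian of $P$ on $x+x^\perp$ is bounded by $Cd\sqrt{nL}$ within distance $1/\sqrt d$ of $x$. So the gradient has relative variation $o(1)$ within distance $O(\rho(x))$. Hence, over any ball of radius $O(\rho(x))$ about $0$ in $T_xX$, the hypersurface contains a graph through $x$ with slope $o(1)$, on which $g=(1+o(1))g(x)$.

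Call a jet at $x$ \emph{small} if it has the form $x+\sum_{i=1}^kt^ia_i$ with $a_i\perp x$ and $|a_i|\le\rho(x)$. Let $u(x)$ be the supremum of $\log F$ over the small regular jets at $x$. Let $f$ be the lift to the graph of a polynomial map to $T_xX$ with bounded degree and coefficients $O(\rho(x))$. Cauchy's estimates show that its jets become small after a bounded rescaling, so
\begin{equation}\label{chart}
\log F_f(t)\le u(f(t))+C\qquad(|t|\le1).
\end{equation}
By Lemma~\ref{basic}(1), $M=\sup_X(u+L^5\log g)$ is finite. Choose $x$ and a small regular jet $j$ at $x$ such that
\begin{equation}\label{max}
\log F(j)+L^5\log g(x)\ge M-1 .
\end{equation}
Write $\rho=\rho(x)$, and let $y(t)$ be the projection of $j$ to $T_xX$.

\medskip
\noindent\textbf{Step 2. The gradient at $x$ is not small.}

\noindent By (P2) with $\G\equiv x$ and $m=2$, the Hessian of $P$ on $x^\perp$ has Hilbert--Schmidt norm at least $cdn$. Its operator norm is at most $Cd\sqrt{nL}$, so the same lower bound holds on $T_xX$. Choose $b\in T_xX$ with $|b|=\rho$ such that $\partial_b\partial P(x)$ has norm at least $cd\sqrt n\,\rho$ on $T_xX$.

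Let $f$ be the lift of $y(t)\pm t^{k+1}b$. For one of the signs, the coefficient of $t^{k+1}$ in $\partial P(f(t))|_{T_xX}$ has norm at least $cd\sqrt n\,\rho=c|\partial P(x)|/L^2$. The component of $\partial P(f(t))$ along the normal to $X$ at $x$ has no zero, so the logarithm of its modulus is harmonic. Also $(d-1)\log|f|\le Cd\rho^2$. Therefore
$$\operatorname*{mean}_{|t|=1}\log g(f(t))\ge\log g(x)+\frac{c_1-C_1g(x)^2}{L^4},$$
with $c_1,C_1$ depending only on $k$. We take $\kappa=\min(\frac12,c_1/2C_1)$. If $g(x)^2<\kappa$, the mean value inequality and \eqref{chart} give
$$\log F(j)+L^5\log g(x)\le M-c_1L/2+C,$$
which contradicts \eqref{max}. So $g(x)^2\ge\kappa$.

\medskip
\noindent\textbf{Step 3. Conclusion.}

\noindent By Proposition~\ref{main}(a), the jet of a good curve becomes small after rescaling by $1/d$. So $\log F\le M+CL^5$ on all good curves. Starting from a good curve $\G$ with defect $o(1)$, we may apply (b) $\lceil2L^9/s^2\rceil$ times, since the defect grows in total by $O(L^9/T)=o(1)$. Hence
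$$\log F(\G)\le M+CL^5-L^9 .$$
By (c), this holds for all jets of $X$ within $d^{-C}$ of the jet of $\G_0$.

By Hermite interpolation there is a polynomial map to $T_xX$, of degree at most $2k+1$ and with coefficients $O(\rho)$, whose lift $f$ has the jet $j$ at $0$ and the jet of $\G_0(\rho(t-\frac12))$ at $\frac12$. By \eqref{chart}, $\log F_f\le M+CL^5$ on the unit disc. Since $1/d\le\rho\le1$, we also have $\log F_f\le M+CL^5-L^9$ on a disc of radius $d^{-C}$ about $\frac12$. Seen from $0$, that disc has harmonic measure at least $c/L$. Thus $\log F(j)\le M+CL^5-cL^8$. But \eqref{max} and $g\le C\sqrt L$ give $\log F(j)\ge M-L^6$. This contradiction proves Theorem~A(i). \qed

\section{The case of large degree}

We now prove Theorem~A(ii), assuming (P0) and (P1). Put $r^2=C_2nL/d$, where $C_2$ is a large constant. The hypothesis on $d$ gives
\begin{equation}\label{key2}
nL^2r^{2k}=o(1),\qquad nL^2/d=o(1).
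\end{equation}

\noindent\textbf{Step 1. A metric on projective space.}

\noindent Let $Y=\PP^{k+1}$, let $Y_k$ be the $k$-th stage of its Semple tower, and let $f_{[k]}$ denote the lift of a curve $f$. We use the following facts from \cite[\S6]{Dem97}. The projective manifold $Y_k$ compactifies the space of regular $k$-jets modulo changes of parameter. There is a relatively ample bundle $\OO_{Y_k}(m)\otimes\OO(-Z)$, where $Z$ is an effective combination of the boundary divisors. Local sections of $\OO_{Y_k}(m)$ over $Y$ are the invariant jet differentials of weight $m$.

After taking a multiple and twisting by $\OO_Y(\ell)$, this bundle is very ample. A basis of its sections consists of polynomials $S_i(z,z',\dots,z^{(k)})$ in the jet of a lift $z$ of $f$. For a curve $f=[z]$ in $\PP(V)$, define
$$F_0^{2m}=|z|^{-2\ell}\ \mathbb E\sum_i|S_i(\Pi z,\dots,\Pi z^{(k)})|^2,$$
where $\Pi:V\to\C^{k+2}$ is a standard Gaussian linear map. This expression depends only on the Gram matrix of the jet. Every $(k+1)$-jet lies in a unitary copy of $Y$, so all computations can be done in $Y$, with constants independent of $n$. Thus $F_0$ is smooth and positive on regular jets, and
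\begin{equation}\label{amb}
\ddb\log F_0^{2m}=e-\ell\,|f'|^2_{\rm FS},\qquad F_0^2\le Ce,
\end{equation}
where $e=|f_{[k]}'|^2$ is computed with a fixed invariant K\"ahler metric on $Y_k$.

Every regular germ has a \emph{normal form} $x+tv+\sum_{i\ge2}t^ia_i$, with $x,v$ orthonormal and $a_i\perp x,v$. It is unique up to a unimodular factor and a rotation of $t$. The function $Q=\sum_{i=2}^k|a_i|^2$ is smooth and proper on the regular $k$-jets modulo changes of parameter. The ratio $|f'|_{\rm FS}^2/e$ is continuous on $Y_{k+1}$ and vanishes on its boundary. So there is $Q_0=Q_0(k)$ such that $\ddb\log F_0^{2m}\ge e/2$ where $Q>Q_0$. Where $Q\le Q_0+2$, we have $e\asymp1+|a_{k+1}|^2$ in normal form.

\medskip
\noindent\textbf{Step 2. The correction.}

\noindent Let $G\ge0$ be a radial function on $\C$, supported in $|t|\le2$, smooth and subharmonic away from $0$, and equal to $-\log|t|^2$ plus a constant for $|t|\le1$. Then $\ddb G\ge c$ on some annulus. Put $\Phi=|P(z)|^2/|z|^{2d}$. For a jet with $Q\le Q_0+2$, let $\G$ be its normal form truncated at degree $k$, and set
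$$\chi=\frac1d\int G(t/r)\,\Phi(\G(t))\,d\mu(t).$$
This is a smooth function of the unparametrized jet. We claim that $\chi=o(1)$ and that, at the origin of a curve in $X$ in normal form,
\begin{equation}\label{levi}
\ddb\chi\ge c-o(1)\,(1+|a_{k+1}|^2).
\end{equation}

Write $a_{k+1}=|a_{k+1}|\,a$ with $a\perp x,v$ a unit vector. Consider the holomorphic family, indexed by $(\tau,b)\in\C^2$, of the $k$-jets of $\G(t)+bt^ka$ at $t=\tau$. The jets of our curve move with velocity $(1,(k+1)|a_{k+1}|)$ in this family. So we have to compute the Levi form of $\chi(\tau,b)$ at the origin.

The whole family lies in an affine subspace of $x+x^\perp$ of dimension at most $k+1$. There, for $j\le2$, the value of $|\nabla^j\Phi|$ at a point of a bounded set is at most $Cd^{j/2}$ times the mean of $\Phi$ on the ball of radius $1/\sqrt d$ about it. Applying (P1) to translates of $\G$ gives
\begin{equation}\label{der}
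\int_{\DD(2r)}|\nabla^j\Phi|(\G(t))\,d\mu\le Cd^{j/2}nL .
\end{equation}
Inserting the factor $1+G(t/r)$ multiplies this bound by at most $CL$, as one sees by using (P0) for $|t|\le1/d$. In particular $\chi=O(nL^2/d)=o(1)$.

Let $\varphi=\varphi_{\tau,b}(t)$ be the parameter of the normal form of $\G+bt^ka$ at $t=\tau$, with $\varphi'(\tau)>0$. Then $\varphi_{0,0}(t)=t$. The number $\varphi'(\tau)$ is the Fubini--Study speed, which is $1+O(|\tau|^2+|b|^2)$. Hence
$$\varphi(t)=(t-\tau)\Big(1+O\big(|\tau|^2+|b|^2+(|\tau|+|b|)\,|t-\tau|\big)\Big).$$
The point with parameter $\varphi(t)$ on the corresponding truncated normal form is
$$p=\G(t)+bt^ka+(t-\tau)^{k+1}\Xi(\tau,b,t),$$
where $\Xi$ is smooth and $\Xi(0,0,t)=0$. All these expansions are uniform, since they take place in a compact family in fixed dimension. Changing variables, we get
$$\chi(\tau,b)=\frac1d\int\Big(G\Big(\frac{t-\tau}r\Big)+G_1\Big)\Phi(p)\,d\mu(t),\qquad G_1=G\Big(\frac\varphi r\Big)|\varphi'|^2-G\Big(\frac{t-\tau}r\Big).$$
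At $(\tau,b)=0$, the first two derivatives of $p$ in $(\tau,b)$ are $O(|t|^k)$. The function $G_1$ vanishes there, and its first two derivatives are $O(1+G(t/r))$ and supported in $\DD(2r)$.

The main term of the Levi form arises when $\partial_\tau\partial_{\bar\tau}$ falls on $G((t-\tau)/r)$. Its Dirac mass contributes nothing, because $\Phi(x)=0$. What remains is
$$\frac1{dr^2}\int_{t\ne0}(\ddb G)(t/r)\,\Phi(\G(t))\,d\mu\ge c,$$
by the lower bound in (P1), since $dr^2=C_2nL$ with $C_2$ large. By \eqref{der}, all the other terms are bounded by a constant times
$$\frac{nL^2}d+\frac{nL\,r^{k-1}}{\sqrt d}+nL^2r^{2k}+\frac{nL^2r^k}{\sqrt d}.$$
These come, in order, from two derivatives on $G_1$, from one derivative on each factor, and from the two terms in the second derivative of $\Phi(p)$. The second is $O(\sqrt{nL}\,r^k)$. So all four are $o(1)$ by \eqref{key2}, and \eqref{levi} follows.

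\medskip
\noindent\textbf{Step 3. Gluing.}

\noindent For a large constant $C_3$, \eqref{amb} and \eqref{levi} show that $\psi_1=\log F_0^{2m}+C_3\chi$ satisfies $\ddb\psi_1\ge e/2$ along curves in $X$ where $Q<Q_0+2$. Let $\theta$ be a smooth function equal to $-1$ on $[0,Q_0+\frac12]$ and to $1$ on $[Q_0+1,\infty)$. For a small constant $c_3$, the function $\psi_2=\log F_0^{2m}+c_3\theta(Q)$ satisfies $\ddb\psi_2\ge e/4$ where $Q>Q_0$.

As $\chi=o(1)$, a regularized maximum $\psi$ of $\psi_1$ and $\psi_2$ equals $\psi_1$ for $Q\le Q_0+\frac12$ and $\psi_2$ for $Q\ge Q_0+1$. It is thus defined and smooth on all regular jets of $X$. The function $F=\exp(\psi/2m)$ satisfies $\ddb\log F_f\ge e/8m\ge cF_f^2$. This proves Theorem~A(ii). \qed

\begin{proof}[Proof of the Corollary]
Apply (i) in order $k$ and (ii) in order $k+1$. The canonical bundle is ample because $d>n+2$.

For the last assertion, let $\omega$ be such a metric on $X^\circ\subset X$, and extend $F(v)=|v|_\omega$ to $T_X$ by taking upper limits. Given a small disc $f$ in a chart, choose $1$-jets over $X^\circ$ which tend to that of $f$ and realize the upper limit. They are the jets of small affine perturbations of $f$. Each of these discs meets $X\setminus X^\circ$ in a discrete set, across which $\log F$ extends subharmonically because $\omega$ is bounded. Fatou's lemma gives the mean value inequality for $\log F_f$. So $F$ is seminegative and nonzero, which is impossible.
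\end{proof}

\section{The quasi-projective case}

\subsection{Setting}
Let $\Sigma\subset\PP^2$ be a smooth quartic and $Z\subset\Sigma$ a finite set. Let $\pi:S\to\PP^2$ be the blow-up of $Z$, and let $D$ be the strict transform of $\Sigma$. Whatever $Z$ is,
$$K_S+D=\pi^*(K_{\PP^2}+\Sigma)=\pi^*\OO(1).$$
A disc in $\PP^2$ which meets $\Sigma$ only at points of $Z$, and transversally, lifts to $S\setminus D$. We will show that Theorem~B holds as soon as $Z$ is dense enough in $\Sigma$.

\subsection{Proof of Theorem B}
Fix a compact set $\mathcal K$ of regular $k$-jets in $\PP^2\setminus\Sigma$, with an interior point $j_\infty$.

For $j\in\mathcal K$, choose a morphism $\phi:\PP^1\to\PP^2$ transverse to $\Sigma$, with jet $j$ at $0$ and jet $j_\infty$ at $\infty$ in the coordinate $1/t$. A general triple of polynomials of large degree with prescribed $k+1$ lowest and $k+1$ highest coefficients will do. Indeed, the remaining coefficients control the value and the derivative at any point of $\C^*$, so base points and tangencies with $\Sigma$ are avoided by a dimension count. Choose $R\ge2$ so large that $\DD(R)$ contains $\phi^{-1}(\Sigma)=\{t_i\}$ and that the jets of $\phi$ on $|t|=R$, in the coordinate $1/t$, are interior to $\mathcal K$.

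Let $j'$ be close to $j$, and let $z_i\in\Sigma$ be close to $\phi(t_i)$. Adding a small interpolating polynomial to the triple gives a map $f:\overline\DD(R)\to\PP^2$ with jet $j'$ at $0$ and $f(t_i)=z_i$. By Rouch\'e's theorem, $f$ meets $\Sigma$ only at the $t_i$, and transversally. Its boundary jets, in the coordinate $1/t$, still lie in $\mathcal K$.

By compactness, finitely many maps $\phi$ suffice to cover $\mathcal K$ in this way. So if $Z$ is $\delta$-dense in $\Sigma$ for a small enough $\delta>0$, the points $z_i$ can always be taken in $Z$. Every $j'\in\mathcal K$ is then the jet of such a disc $f$ which lifts to $S\setminus D$. If $F$ is a seminegative $k$-jet pseudometric on $S\setminus D$, the maximum principle gives
$$F(j')\le\max_{|t|=R}F_f(t)\le R^{-2}\max_{\mathcal K}F\le\tfrac14\max_{\mathcal K}F .$$
Hence $F$ vanishes on $\mathcal K$, and $F\equiv0$ by Lemma~\ref{basic}(3). \qed

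\begin{thebibliography}{Dem97}

\bibitem[AG24]{AG} M.~Ancona and D.~Gayet, \emph{On the curvatures of random complex submanifolds}, arXiv:2412.02486.

\bibitem[BG26]{BG} K.~Broder and H.~Gaussier, \emph{Curvature of hyperbolic complex manifolds}, arXiv:2606.05452.

\bibitem[Dem97]{Dem97} J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 285--360.

\bibitem[Dem11]{Dem11} J.-P.~Demailly, \emph{Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture}, Pure Appl. Math. Q. \textbf{7} (2011), 1165--1207.

\bibitem[Div08]{Div} S.~Diverio, \emph{Differential equations on complex projective hypersurfaces of low dimension}, Compos. Math. \textbf{144} (2008), 920--932.

\bibitem[GG80]{GG} M.~Green and P.~Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer, 1980, 41--74.

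\bibitem[Gue18]{Gue} H.~Guenancia, \emph{Quasi-projective manifolds with negative holomorphic sectional curvature}, arXiv:1808.01854.

\bibitem[GHX26]{GHX} B.~Guo, L.~Hou and S.-Y.~Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.

\bibitem[KHC26]{KHC} \emph{Kobayashi hyperbolicity conjecture}, preprint, arXiv:2612.13488.

\bibitem[MU26]{MU} \emph{Measured uniformization on the Demailly--Semple tower}, preprint, arXiv:2612.22871.

\bibitem[Moh18]{Moh} J.-P.~Mohsen, \emph{Construction of negatively curved complete intersections}, arXiv:1805.10411.

\bibitem[Ope26]{OAI} OpenAI, \emph{Canonical ampleness of compact hyperbolic K\"ahler manifolds}, preprint, 2026, \url{github.com/openai/math}.

\bibitem[Pol93]{Pol} E.~Poletsky, \emph{Holomorphic currents}, Indiana Univ. Math. J. \textbf{42} (1993), 85--144.

\bibitem[QT26]{QT} X.~Qin and Y.~Tian, \emph{Hyperbolicity, canonical ampleness, and compact complex spaces of general type}, arXiv:2611.41453.

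\bibitem[TY17]{TY} V.~Tosatti and X.~Yang, \emph{An extension of a theorem of Wu--Yau}, J. Differential Geom. \textbf{107} (2017), 573--579.

\bibitem[Ver18]{Ver} R.~Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\bibitem[WY16]{WY} D.~Wu and S.-T.~Yau, \emph{Negative holomorphic curvature and positive canonical bundle}, Invent. Math. \textbf{204} (2016), 595--604.

\bibitem[Zha26]{Zha} S.~Zhang, \emph{Remark on Kobayashi's conjecture: a volume Schwarz lemma}, arXiv:2611.26524.

\end{thebibliography}

\end{document}
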